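\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\begin{center}
{\Large\bf Hitting probabilities for stochastic Poisson systems:}\\[1mm]
{\Large\bf a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\em Abstract.} Let $v$ solve a system of $d$ linear Poisson equations driven by white noise on a bounded domain of $\R^k$, $k=1,2,3$. Sanz-Sol\'e and Viles bounded the probability that $v$ hits a set $A$ from above by a Hausdorff measure of $A$ and, for $k=1,3$, from below by a Bessel-Riesz capacity. We give a short, self-contained proof of both bounds. On a compact set, $v$ is the sum of a single Gaussian vector and an independent field, so the hitting probability is the expected Gaussian measure of a random set. The volume of this set is controlled by the increments of $v$ alone. The proof works on every bounded regular domain and also gives a lower bound for $k=2$.
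\medskip

\noindent{\em Keywords:} Stochastic Poisson equation; hitting probabilities; capacity; Hausdorff measure; Green function.
\smallskip

\noindent{\em AMS Subject Classification.} {\sl Primary:} 60H15, 60G15, 60J45; {\sl Secondary:} 60G60.

\section{Introduction}

Let $D\subset\R^k$, $k=1,2,3$, be a bounded domain that is regular for the Dirichlet problem, for instance an interval or a ball. Given independent white noises $W^1,\dots,W^d$ on a complete probability space, we study the system
\begin{equation}\label{system}
-\Delta v^i(x)=\dot W^i(x),\quad x\in D,\ i=1,\dots,d,\qquad v|_{\partial D}=0.
\end{equation}

The main result of Sanz-Sol\'e and Viles \cite[Theorems 5.10 and 5.11]{SV} concerns the probability that $v$ visits a Borel set $A\subset\R^d$ while $x$ runs over a compact set $I\subset D$. In that paper $D$ is an interval or the unit ball. For $A$ bounded and $I$ of positive measure, the result reads
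\[
c\,\Capa_{d-k/\xi}(A)\le\P\{v(I)\cap A\ne\emptyset\}\le C\,\mathcal H_{d-k/\xi}(A),
\]
with $\xi=1$ if $k=1$ and $\xi=\frac12$ if $k=3$. For $k=2$ only the upper bound is obtained, with $\xi<1$ arbitrarily close to $1$. Our purpose is to give a simpler proof. As in \cite{SV}, a non-singular matrix $\sigma$ in front of the noise needs no separate treatment, since $\sigma v$ hits $A$ exactly when $v$ hits $\sigma^{-1}A$.

The proof in \cite{SV} has three layers. The increments of the Green function are first estimated from explicit formulas, one dimension at a time. Next comes a bound on the joint density of $(v(x),v(y))$, which requires control of correlations, conditional means and conditional variances, an exact covariance computation for $k=1$, and an extra regularity estimate on the variance for $k=3$. Finally, two criteria of Dalang and Sanz-Sol\'e \cite[Theorems 2.1 and 2.6]{DS} are applied. These rest in turn on energy inequalities for mollified measures, the Garsia-Rodemich-Rumsey lemma, and a Gaussian regression on each small cube. One could instead use the criterion of Bierm\'e, Lacaux and Xiao \cite[Theorem 2.1]{BLX}, which assumes two-point local nondeterminism. Hinojosa-Calleja and Sanz-Sol\'e \cite[Section 3]{HS} recover the result from more general criteria, taking the Green function estimates from \cite{SV}.

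We use no hitting criterion, joint density or conditional variance. The starting point is that, by Green's identity, the constant function on $I$ is the potential of a smooth function. It follows that $v=Z+X$ on $I$, where $Z$ is a non-degenerate Gaussian vector that does not depend on $x$, and the field $X$ is independent of $Z$. If $p$ is the density of $Z$, then
\[
\P\{v(I)\cap A\ne\emptyset\}=\E\int_{A-X(I)}p(z)\,dz .
\]
Both bounds thus become estimates on the volume of $A-X(I)$, and $X$ has the same increments as $v$. A covering bounds this volume from above, and Plancherel's theorem bounds it from below.

Each of these tools has a history. The link between hitting $A$ and the volume of $A-X(I)$ is classical for L\'evy processes (see \cite{KX} and its references). The use of Plancherel's theorem for images of measures under a Gaussian process goes back to Berman \cite{Be} and Kahane \cite{Ka}; the latter also treats polar sets of fractional Brownian motion. An independent Gaussian vector is split off in \cite[Theorem 2.6]{DS}, and in \cite{DMX} and \cite[Section 2]{HLX} such a splitting reduces polarity of points to the vanishing of a volume. Those arguments condition on a value of the field, which produces a regression coefficient that varies with $x$. Our simplification comes from choosing the vector so that this coefficient is identically one. Bounding a variance from below with a test function is familiar from the theory of local nondeterminism \cite{Pi}, and the chaining and covering arguments are standard.

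Section \ref{s-gauss} contains the decomposition $v=Z+X$ and the estimates on the canonical metric, which come from one scaling argument for all three dimensions. The bounds on hitting probabilities are proved in Section \ref{s-hit}. For $k=2$ we obtain three statements beyond those of \cite{SV}: the exact order of the canonical metric, a lower bound by $\Capa_{d-2}$, and two-point local nondeterminism, which was expected there to fail.

\section{The Gaussian solution}\label{s-gauss}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(D)$. The letters $c,C$ denote positive constants that may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$.

The fundamental solution of $-\Delta$ is
\[
\Gamma(z)=-\frac{|z|}{2},\qquad -\frac{\log|z|}{2\pi},\qquad \frac1{4\pi|z|},
\]
for $k=1,2,3$, respectively. It is locally square integrable. The Green function of $D$ is $G_x(z)=\Gamma(z-x)-h(x,z)$, where $h(x,\cdot)$ is the harmonic function in $D$ with boundary values $\Gamma(\cdot-x)$. We need two classical facts about it. The first is the symmetry $h(x,z)=h(z,x)$ on $D\times D$. For $k\ge2$ see \cite[Section 4.1]{AG}; for $D=(0,b)$ one has $h(x,z)=xz/b-(x+z)/2$. The second is Green's identity
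\begin{equation}\label{green}
\langle G_x,-\Delta\varphi\rangle=\varphi(x),\qquad x\in D,\ \varphi\in C_c^\infty(D),
\end{equation}
which holds because $\Gamma$ is a fundamental solution and $h(x,\cdot)$ is harmonic.

The solution of \eqref{system} is the centred Gaussian field with independent components
\[
v^i(x)=\int_D G_x(z)\,W^i(dz),\qquad i=1,\dots,d.
\]
Each component of $v(x)-v(y)$ has standard deviation $\delta(x,y):=\|G_x-G_y\|$.

\subsection{Upper and lower bounds of the canonical metric}

\begin{lemma}\label{l-metric}
Let $J\subset D$ be compact. Uniformly over distinct $x,y\in J$, with $r=|x-y|$,
\begin{equation}\label{sharp}
\delta(x,y)^2\asymp
\begin{cases}
r^2, & k=1,\\
r^2\log(1+1/r), & k=2,\\
r, & k=3.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(D)$ equal to $1$ on $J$, and let $\e=(y-x)/r$. Applying \eqref{green} to $\varphi(z)=(\e\cdot z)\chi(z)$ gives
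\begin{equation}\label{linear}
r=\varphi(y)-\varphi(x)=\langle G_y-G_x,-\Delta\varphi\rangle\le C\delta(x,y).
\end{equation}

By the maximum principle, $|h(x,z)|\le\max_{\partial D}|\Gamma(\cdot-x)|$ for all $x,z\in D$. So the functions $h(\cdot,z)$, $z\in D$, which are harmonic by symmetry, are uniformly bounded on compact subsets of $D$. A harmonic function $g$ on a ball $B_s(x)$ satisfies $|\nabla g(x)|\le (k/s)\sup|g|$ (see \cite[Section 2.7]{GT}), and hence these functions are uniformly Lipschitz on $J$. Therefore $\delta_0:=\|\Gamma(\cdot-x)-\Gamma(\cdot-y)\|$ satisfies $|\delta(x,y)-\delta_0|\le Cr$. Together with \eqref{linear}, this shows that
\begin{equation}\label{compare}
\delta(x,y)\asymp r+\delta_0 .
\end{equation}

Let $\rho=\dist(J,\partial D)$ and $R=\diam D$, so that $B_\rho(x)\subset D\subset B_R(x)$. The substitution $z=x+rw$ gives
\[
r^{4-k}F(\rho/r)\le\delta_0^2\le r^{4-k}F(R/r),\qquad
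F(T):=\int_{|w|<T}\big(\Gamma(w)-\Gamma(w-\e)\big)^2dw .
\]
The function $F$ is finite and positive, and does not depend on the unit vector $\e$. By Taylor's formula, for some $c_k>0$,
\[
\Gamma(w)-\Gamma(w-\e)=-c_k\,(\e\cdot w)|w|^{-k}+O(|w|^{-k}),\qquad |w|\to\infty .
\]
A sphere of large radius $s$ thus contributes $\asymp s^{1-k}\,ds$ to $F$. Hence, for $T\ge\rho/R$, $F(T)$ is comparable to $T$, $\log(1+T)$ or $1$, according as $k=1$, $2$ or $3$. So $\delta_0^2$ is comparable to the right-hand side of \eqref{sharp}. The latter is at least $cr^2$, and \eqref{compare} completes the proof.
\end{proof}

Fix any $\gamma\in(0,1)$. We will only use the following consequence of the lemma: for $x,y\in J$,
\begin{equation}\label{holder}
c|x-y|^{\eta}\le\delta(x,y)\le C|x-y|^{\xi},\qquad
(\eta,\xi):=
\begin{cases}
(1,1), & k=1,\\
(1,1-\gamma), & k=2,\\
(\frac12,\frac12), & k=3.
\end{cases}
\end{equation}
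Since $v$ is Gaussian, \eqref{holder} and Kolmogorov's continuity criterion provide a version of $v$ that is continuous on $D$. We work with this version.

\subsection{An independent translation}

\begin{lemma}\label{l-shift}
Let $I\subset D$ be compact. There is a non-degenerate Gaussian vector $Z$ in $\R^d$ such that the field $X(x):=v(x)-Z$, $x\in I$, is independent of $Z$. Consequently, if $p$ is the density of $Z$, then for every compact $A\subset\R^d$,
\begin{equation}\label{formula}
\P\{v(I)\cap A\ne\emptyset\}=\E\int_{A-X(I)}p(z)\,dz,
\end{equation}
where $A-X(I)=\{a-X(x):a\in A,\ x\in I\}$.
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(D)$ equal to $1$ on $I$, and let $\psi=-\Delta\chi$. By \eqref{green},
\begin{equation}\label{one}
\langle G_x,\psi\rangle=1,\qquad x\in I.
\end{equation}
Set $Z^i=\|\psi\|^{-2}\int_D\psi(z)\,W^i(dz)$. For $x\in I$ we have $\Cov(v^i(x),Z^i)=\|\psi\|^{-2}=\Var Z^i$. Thus $X$ and $Z$ are jointly Gaussian and uncorrelated, hence independent. Since $v(I)$ meets $A$ if and only if $Z\in A-X(I)$, conditioning on $X$ gives \eqref{formula}.
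\end{proof}

\section{Hitting probabilities}\label{s-hit}

From now on, $I\subset D$ is a non-empty compact set, $A\subset\R^d$ is a non-empty Borel set, and $\vol$ is Lebesgue measure on $\R^d$. The exponents $\eta,\xi$ are those of \eqref{holder}, and $Z,X,p$ are those of Lemma \ref{l-shift}.

For $\beta\ge0$, the Hausdorff measure $\mathcal H_\beta(A)$ is the limit as $\varepsilon\downarrow0$ of the infimum of $\sum_j(2r_j)^\beta$ over all countable covers of $A$ by balls of radii $r_j\le\varepsilon$. For $\beta<0$ it is $+\infty$. The Bessel-Riesz capacity is
\[
\Capa_\beta(A)=\sup_\mu\frac1{\mathcal E_\beta(\mu)},\qquad
\mathcal E_\beta(\mu)=\iint K_\beta(|a-a'|)\,\mu(da)\mu(da'),
\]
where $\mu$ ranges over the probability measures on $A$. Here $K_\beta(s)$ equals $s^{-\beta}$ if $\beta>0$, $1+\log^+(1/s)$ if $\beta=0$, and $1$ if $\beta<0$. On bounded sets, $K_0$ is comparable to the kernel $\log(C/s)$, with $C$ large, that is used in \cite{DS}.

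\subsection{Upper bounds}

\begin{theorem}\label{t-upper}
Let $k=1,2,3$. There is a constant $C=C(D,I,d,\xi)$ such that, for every $A$,
\[
\P\{v(I)\cap A\ne\emptyset\}\le C\,\mathcal H_{d-k/\xi}(A).
\]
\end{theorem}

\begin{proof}
Let $\beta=d-k/\xi$. If $\beta\le0$, then $\mathcal H_\beta(A)\ge1$ and there is nothing to prove. Assume $\beta>0$, and fix a compact neighbourhood $J\subset D$ of $I$.

For a half-open cube $Q\subset J$ with side $r$ and centre $x_Q$, let $S_Q=\sup_{x\in Q}|v(x)-v(x_Q)|$. Denote by $\pi_nx$ the centre of the dyadic subcube of $Q$ of side $2^{-n}r$ that contains $x$. By continuity,
\[
v(x)-v(x_Q)=\sum_{n\ge1}\big(v(\pi_nx)-v(\pi_{n-1}x)\big).
\]
As $x$ varies, the $n$-th term ranges over $2^{nk}$ Gaussian vectors. By \eqref{holder}, each has $L^d(\Omega)$-norm at most $C(2^{-n}r)^\xi$. Bounding the maximum of their $d$-th powers by the sum, and using $k/d<\xi$, we get
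\begin{equation}\label{osc}
\|S_Q\|_{L^d(\Omega)}\le C\sum_{n\ge1}2^{nk/d}(2^{-n}r)^\xi\le Cr^\xi .
\end{equation}

Let $B\subset\R^d$ be any closed ball of small radius $\varepsilon$, and put $r=\varepsilon^{1/\xi}$. Cover $I$ by at most $Cr^{-k}$ cubes $Q\subset J$ of side $r$. Each set $B-X(I\cap Q)$ lies in a ball of radius $\varepsilon+S_Q$. As $p$ is bounded, \eqref{formula} and \eqref{osc} give
\[
\P\{v(I)\cap B\ne\emptyset\}\le C\,\E\vol\big(B-X(I)\big)
\le C\sum_Q\E(\varepsilon+S_Q)^d\le Cr^{-k}\varepsilon^d=C\varepsilon^\beta .
\]
Sum this inequality over a cover of $A$ by small balls, and take the infimum over such covers.
\end{proof}

\subsection{Lower bounds}

Since $\eta=\xi$ for $k=1,3$, the next statement contains the lower bound of \cite{SV}. We write $\hat\mu(\theta)=\int e^{i\theta\cdot a}\mu(da)$.

\begin{theorem}\label{t-lower}
Let $k=1,2,3$ and $N>0$, and assume that $I$ has positive Lebesgue measure. There is a constant $c=c(D,I,d,N)>0$ such that, for every $A\subset[-N,N]^d$,
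\[
\P\{v(I)\cap A\ne\emptyset\}\ge c\,\Capa_{d-k/\eta}(A).
\]
\end{theorem}

\begin{proof}
Let $\beta=d-k/\eta$, and let $\mu$ be a probability measure on $A$ with $\mathcal E_\beta(\mu)<\infty$. We must bound the hitting probability from below by $c/\mathcal E_\beta(\mu)$. Restricting $\mu$ to a compact subset of $A$ of mass at least $\frac12$ and normalising multiplies the energy by at most $4$. So we may assume that $A$ is compact.

Let $m$ be the uniform probability measure on $I$, and let $\nu$ be the image of $\mu\otimes m$ under $(a,x)\mapsto a-X(x)$. This is a random probability measure carried by $A-X(I)$. Since $X(y)-X(x)=v(y)-v(x)$,
\begin{align*}
\E|\hat\nu(\theta)|^2
&=|\hat\mu(\theta)|^2\iint\E\, e^{i\theta\cdot(v(y)-v(x))}\,m(dx)m(dy)\\
&=|\hat\mu(\theta)|^2\iint e^{-\delta(x,y)^2|\theta|^2/2}\,m(dx)m(dy).
\end{align*}
By the elementary Lemma \ref{l-energy} below, $Y:=(2\pi)^{-d}\int_{\R^d}|\hat\nu(\theta)|^2d\theta$ satisfies
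\[
\E Y\le C\,\mathcal E_\beta(\mu)<\infty .
\]
Plancherel's theorem then shows that, almost surely, $\nu$ has a density $f$ with $\int f^2=Y$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{volume}
1=\Big(\int_{A-X(I)}f(z)\,dz\Big)^2\le Y\,\vol\big(A-X(I)\big).
\end{equation}

Choose $M$, independent of $A$ and $\mu$, such that $\Omega_M=\{\sup_I|X|\le M\}$ has probability at least $\frac12$. On $\Omega_M$ the set $A-X(I)$ lies in $[-N-M,N+M]^d$, where $p\ge c$. From \eqref{formula}, \eqref{volume} and the Cauchy-Schwarz inequality,
\[
\P\{v(I)\cap A\ne\emptyset\}\ge c\,\E\Big[\frac{1_{\Omega_M}}{Y}\Big]
\ge c\,\frac{\P(\Omega_M)^2}{\E Y}\ge\frac{c}{\mathcal E_\beta(\mu)} .\qedhere
\]
\end{proof}

\begin{remark}
The statements in \cite{SV} leave two points implicit: that $I$ has positive measure in the lower bound, which is a standing assumption in \cite[Section 2]{DS}, and that the constants depend on $I$. Neither can simply be dropped. If $k=3$, $d<6$ and $A$ is a point, the capacity equals $1$, whereas the hitting probability decreases to $0$ as $I$ decreases to a point. If $k=1$ and $d=2$, the path starts at the origin, so $v(D)$ meets the circle $\{|z|=\varepsilon\}$ with probability tending to $1$ as $\varepsilon\downarrow0$, whereas the length of this circle tends to $0$.
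\end{remark}

\begin{remark}
Two-point local nondeterminism was not needed, but it follows from \eqref{one} for each of $k=1,2,3$. Indeed, for $x,y\in I$ and $\lambda\in\R$ we have $1-\lambda=\langle G_x-\lambda G_y,\psi\rangle$. Since $\sup_{y\in I}\|G_y\|<\infty$ by \eqref{holder},
\[
\delta(x,y)\le\|G_x-\lambda G_y\|+|1-\lambda|\,\|G_y\|\le C\|G_x-\lambda G_y\|.
\]
Minimising over $\lambda$ gives $\Var\big(v^1(x)\mid v^1(y)\big)\ge c\,\delta(x,y)^2$.
\end{remark}

It remains to prove the deterministic estimate used in Theorem \ref{t-lower}. Its second half is the usual computation behind Bessel-Riesz kernels (compare \cite[Lemma 2.2]{DS}).

\begin{lemma}\label{l-energy}
Let $\beta=d-k/\eta$. There is a constant $C=C(D,I,d,N)$ such that, for every probability measure $\mu$ on $[-N,N]^d$,
\[
\int_I\int_I\int_{\R^d}|\hat\mu(\theta)|^2e^{-\delta(x,y)^2|\theta|^2/2}\,d\theta\,dx\,dy\le C\,\mathcal E_\beta(\mu).
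\]
\end{lemma}

\begin{proof}
For $t>0$, Fubini's theorem and the Fourier transform of a Gaussian give
\begin{align*}
\int_{\R^d}|\hat\mu(\theta)|^2e^{-t^2|\theta|^2/2}\,d\theta
&=(2\pi)^{d/2}\iint t^{-d}e^{-|a-a'|^2/(2t^2)}\,\mu(da)\mu(da')\\
&\le C\iint\big(t\vee|a-a'|\big)^{-d}\,\mu(da)\mu(da').
\end{align*}
Take $t=\delta(x,y)$, which is at least $c|x-y|^\eta$ by \eqref{holder}. With $T=(\diam D)^\eta\vee 2N\sqrt d$, it suffices to show that
\[
\int_I\int_I\big(|x-y|^\eta\vee s\big)^{-d}\,dx\,dy\le CK_\beta(s),\qquad 0\le s\le T.
\]
By monotone convergence we may assume $s>0$. Polar coordinates and the substitution $\tau=|x-y|^\eta$ bound the left-hand side by a constant times
\[
\int_0^T(\tau\vee s)^{-d}\,\tau^{k/\eta-1}\,d\tau
=\frac{\eta}{k}\,s^{-\beta}+\int_s^T\tau^{-\beta-1}\,d\tau .
\]
This is at most $CK_\beta(s)$, whether $\beta$ is positive, zero or negative.
\end{proof}

\end{document}
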